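\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Capacity Region of Mixed-ADC Massive MIMO in Rich Multipath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coarse analog-to-digital converters (ADCs) are most attractive in wideband receivers, yet quantization couples all subcarriers and makes the capacity hard to evaluate. In this paper the capacity region of the frequency-selective mixed-ADC uplink is determined exactly in the limit of rich Rayleigh multipath, with channel state information at the receiver. The result holds for any fixed numbers of users, antennas and high-resolution ADCs, at every signal-to-noise ratio, and for any symmetric quantizer. Each face of the region is a two-variable minimax of an ergodic log-determinant and a scalar mutual information. Independent Gaussian codebooks with flat spectra and time sharing of the powers achieve the region. The converse covers all codebooks with bounded fourth moments, provided that the subcarriers fade independently or are phase scrambled. The proof treats the actual convolution channel and uses neither the replica method nor a rotationally invariant substitute.
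\end{abstract}

\section{Introduction}
The power drawn by an analog-to-digital converter (ADC) grows with its resolution and its sampling rate. A base station (BS) with many antennas and a wide band therefore has good reason to quantize coarsely. Liang and Zhang \cite{lz1} proposed a mixed-ADC architecture for multiple input multiple output (MIMO) systems, in which $K$ of the $N$ antennas keep high-resolution ADCs and the rest use one bit. They analyzed a linear receiver in flat fading, since the mutual information itself had no tractable form, and they singled out frequency-selective channels as the crucial open case.

Most later work on that case gives lower bounds from linear processing. The authors of \cite{lz2} optimized a frequency-domain equalizer for the mixed-ADC receiver. The authors of \cite{mollen} found the limit of a linear receiver's rate as the number of taps grows. In \cite{dutta}, \cite{khalili}, the Fourier transform is replaced by a Haar unitary matrix and rate bounds are derived from a linearized model. The optimal input is left open in \cite{khalili}. For flat fading, the one-bit capacity has been characterized at infinite signal-to-noise ratio (SNR) with an informed transmitter \cite{mo}, and as $N\to\infty$ with a fixed number of inputs \cite{yang}.

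Optimal processing has also been studied through generalized linear models. Their mutual information is known for a large i.i.d.\ matrix and a given i.i.d.\ input \cite{barbier}. For rotationally invariant matrices, a replica prediction was made in \cite{kabashima}, and predictions of this type were applied to quantized multicarrier detection in \cite{wang}, \cite{he}. Rigorous results for such matrices cover convex point estimators \cite{gerbelot} and the spherical perceptron \cite{openai}. These works fix the input law, and the rigorous ones do not apply to a convolution channel.

In this paper we determine the capacity region of the frequency-selective mixed-ADC uplink in the limit where no single tap carries a noticeable share of the power. The antenna and user numbers stay fixed. First, we prove an exact formula for the rates of Gaussian codebooks under optimal decoding. It has the form that the replica method suggests. Second, we prove that no other codebooks do better, whatever their alphabets, spectra or dependence across subcarriers. To our knowledge neither statement was known, even for one user and one antenna.

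Several of our tools are borrowed. Comparing systems along an interpolation with a signed remainder follows Guerra \cite{guerra}, and closing such a bound by a differential inequality is a device of Talagrand \cite{talagrand}. We represent covariances by a diffusion as in \cite{helffer}. The converse combines Lindeberg replacement \cite{chatterjee} with conditioning on a sparse sample, in the spirit of \cite{montanari}.

The paper proceeds as follows. Section \ref{s:model} gives the model and Section \ref{s:main} states the result. Section \ref{s:cavity} computes the effect of one subcarrier. Section \ref{s:gauss} treats Gaussian codebooks and Section \ref{s:converse} treats arbitrary ones. Section \ref{s:end} concludes, and the technical estimates are proved in the appendix.

\emph{Notation:} Logarithms are natural. We write $\avg$ for the average over the $T$ subcarriers, and a bar for the same average of a named sequence. The standard normal density and distribution function are $\phi$ and $\Phi$. Complex vectors are regarded as real vectors when we differentiate. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Constants $C$ do not depend on $T$ or on the delay profile.

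\section{System Model}
\label{s:model}
There are $M$ single-antenna users and $N$ BS antennas. A block has $T$ samples after removal of the cyclic prefix, whose overhead we ignore. The response on subcarrier $f\in\{0,\dots,T-1\}$ is
\begin{equation}
H_f=\sum_{\ell=0}^{T-1}\sqrt{p_\ell}\,G_\ell\,e^{-2\pi if\ell/T},
\end{equation}
where the $N\times M$ matrices $G_\ell$ have i.i.d.\ $\CN(0,1)$ entries and $\sum_\ell p_\ell=1$. \emph{Rich multipath} means $p_{\max}=\max_\ell p_\ell\to0$, which forces $T\to\infty$. An example is $L$ equal taps with $L\to\infty$ and any $T\ge L$.

With symbols $x_f\in\mathbb{C}^M$, the antennas receive
\begin{equation}
y_t=\frac1{\sqrt T}\sum_f H_f\Theta_f x_f\,e^{2\pi ift/T}+z_t ,
\end{equation}
where the $z_t\sim\CN(0,I)$ are independent. The first $K$ antennas are read exactly. The other $n=N-K\ge1$ apply a quantizer $Q$ to the real and imaginary parts. The cells of $Q$ are finitely many intervals, at least two, placed symmetrically about zero. The sign quantizer gives the architecture of \cite{lz1}. We denote the whole output by $r$ and the whole input by $X$.

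The matrices $\Theta_f$ are diagonal with i.i.d.\ uniform phases, and model scrambling after the encoders. They do not affect Gaussian codebooks. When $p_\ell=1/T$ the $H_f$ are independent, and $\Theta_f$ can be deleted without changing the channel. Thus scrambling matters only for the converse with correlated subcarriers.

The state $\sH=(G,\Theta)$ is independent across blocks and is known only to the BS. Averaged over the codebook and the blocks, user $j$ satisfies
\begin{equation}
\avg\E|x_{jf}|^2\le P_j,\qquad \avg\E|x_{jf}|^4\le\beta .
\label{e:power}
\end{equation}
Path losses can be absorbed into the $P_j$. The constant $\beta<\infty$ is arbitrary, and only excludes signals that become ever more peaky as $T$ grows. Rates are in nats per sample.

\section{Capacity Region}
\label{s:main}
\subsection{Main Result}
Let $m\sim\CN(0,\sigma^2-v)$, $u-m\sim\CN(0,v)$ and $z\sim\CN(0,1)$ be independent scalars, and define
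\begin{equation}
J(v)=J(v;\sigma^2)=I\big(u;Q(u+z)\,\big|\,m\big).
\end{equation}
For the sign quantizer, with $g\sim\mathcal N(0,1)$ and binary entropy $h_b$,
\[
J(v)=2\E\, h_b\Big(\Phi\Big(g\sqrt{\tfrac{\sigma^2-v}{1+v}}\Big)\Big)-2\E\, h_b(\Phi(\sigma g)).
\]
Take a power vector $s\in[0,\infty)^M$ and a set $\cA$ of users. Let $H$ be $N\times M$ with i.i.d.\ $\CN(0,1)$ entries, and let $\tilde H$ consist of the columns $\cA$ of $H\diag(s)^{1/2}$. With $\sigma^2=\sum_{j=1}^Ms_j$ and $D_\gamma=\diag(I_K,\gamma I_n)$, put
\begin{multline}
\sR_\cA(s)=\min_{0\le v\le\sigma^2}\ \sup_{\gamma\ge0}\Big\{\E\log\det(I+\tilde H^HD_\gamma\tilde H)\\
-n\log(1+\gamma v)+nJ(v;\sigma^2)\Big\}.
\label{e:R}
\end{multline}

\begin{prop}
\label{p:main}
Fix $M,N,K$ and $Q$.

(a) If the $x_{jf}\sim\CN(0,s_j)$ are independent, then for every $\cA$,
\[
\lim_{p_{\max}\to0}\tfrac1TI(X_\cA;r\,|\,X_{\cA^c},\sH)=\sR_\cA(s).
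\]

(b) Fix $P$, $\beta$ and $\epsilon>0$, and let $p_{\max}$ be small enough. For every joint law of $X$ satisfying \eqref{e:power} there is a finitely valued random power vector $S$ with $\E S_j\le P_j$ such that, for all $\cA$,
\[
\tfrac1TI(X_\cA;r\,|\,X_{\cA^c},\sH)\le\E\,\sR_\cA(S)+\epsilon .
\]
\end{prop}

The multiple access coding theorem \cite{elgamal} says that the polytope defined by these conditional informations is achievable with independent inputs and coded time sharing. It also says that every achievable rate vector lies in such a polytope. Hence the limiting capacity region is the closure of
\begin{equation}
\bigcup_S\Big\{R\ge0:\ \sum_{j\in\cA}R_j\le\E\,\sR_\cA(S)\ \text{for all }\cA\Big\},
\label{e:region}
\end{equation}
with $S$ as in (b). More precisely, no fixed $\beta$ allows rates outside this region in the limit, and each of its interior points is achievable with some finite $\beta$.

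\subsection{The Saddle Point}
Let $A$ and $B$ be the first $K$ and the last $n$ rows of $\tilde H$. The covariance left at the quantized antennas, once the high-resolution outputs and $X_{\cA^c}$ are known, is
\begin{equation}
\Sigma=B(I+A^HA)^{-1}B^H .
\label{e:Sigma}
\end{equation}
Let $\lambda$ be a uniformly chosen eigenvalue of $\Sigma$, so that $\E\lambda\le\sigma^2$. Put $I_h(s)=\E\log\det(I+A^HA)$. With $w=1/\gamma$,
\begin{align}
\sR_\cA(s)&=I_h(s)+n\min_v\{\cG(v)+J(v)\},\label{e:R2}\\
\cG(v)&=\sup_{w>0}\E\log\frac{w+\lambda}{w+v}.\nonumber
\end{align}
By the Schur complement formula,
\begin{align}
\mathcal L(w,s)&:=I_h(s)+n\E\log(w+\lambda)\nonumber\\
&=\E\log\det\big(\diag(I_K,wI_n)+\tilde H\tilde H^H\big),
\end{align}
and so $\mathcal L$ is jointly concave in $(w,s)$.

\begin{lem}
\label{l:saddle}
The function $J$ is concave, and $0<J'(v)<1/v$. If $s_\cA\ne0$, every minimizer $v^*$ in \eqref{e:R2} lies in $(0,\E\lambda)$. The supremum in $\cG(v^*)$ is attained at some $w^*\in(0,\infty)$, and
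\begin{equation}
\E\frac1{w^*+\lambda}=\frac1{w^*+v^*}=J'(v^*)=:\mu .
\label{e:fixed}
\end{equation}
Moreover $\cG$ is smooth near $v^*$, with $\cG'(v^*)=-\mu$.
\end{lem}

\begin{proof}
Knowing $m$ is equivalent to observing $u$ in Gaussian noise of precision $1/v-1/\sigma^2$. The derivative of mutual information with respect to this precision is the minimum mean square error \cite{guo}. Writing $r$ for the scalar output, we get
\[
J'(v)=\E\big|\E[u-m\,|\,r,m]\big|^2/v^2<1/v .
\]
This is proportional to the mean Fisher information of $r$ about $m$. Increasing $v$ averages the likelihood over shifts of $m$, so $J'$ is nonincreasing by convexity of Fisher information. Also $J'(\sigma^2)>0$, because the output is correlated with $u$.

Next write $\cG(v)=\max_{0\le\theta\le1}\E\log(1-\theta+\theta\lambda/v)$, where $\theta=v/(w+v)$. The objective is strictly concave in $\theta$. Its maximizer $\theta(v)$ satisfies $\cG'(v)=-\theta(v)/v$ and vanishes for $v\ge\E\lambda$. Since $\cG(0+)=\infty$ and $J'>0$, we have $0<v^*<\E\lambda$. Hence $\theta(v^*)=v^*J'(v^*)\in(0,1)$. Stationarity in $\theta$ gives \eqref{e:fixed}, and the implicit function theorem gives smoothness.
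\end{proof}

Thus a quantized antenna acts as a linear antenna of gain $\gamma^*=1/w^*$, and $v^*$ is the part of its input that the other observations leave unpredicted.

\begin{cor}
For the sign quantizer, with $K$, $M$ and $s$ fixed and $n\to\infty$,
\[
\sR_\cA(s)=\E\log\det(I+\tilde H^HD_{\gamma_0}\tilde H)+o(1),
\]
where $\gamma_0=J'(0)=\E\big[\phi(\sigma g)^2/(\Phi(\sigma g)\Phi(-\sigma g))\big]$.
\end{cor}

\begin{proof}
We may assume $s_\cA\neq0$. At most $M$ eigenvalues of $\Sigma$ are nonzero, so \eqref{e:fixed} gives $v^*\le Mw^*/(n-M)$. Also $w^*\le1/J'(\sigma^2)$. Hence $v^*=O(1/n)$ and $\gamma^*=\gamma_0+O(1/n)$. The last two terms of \eqref{e:R} then sum to $O(1/n)$.
\end{proof}

At low SNR, $\gamma_0\to2/\pi$, the factor found in \cite{lz1}. At high SNR, $\gamma_0$ is of order $1/\sigma$, as in flat fading \cite{yang}. The usual linearized model gives $2/(\pi+(\pi-2)\sigma^2)$, which is of order $1/\sigma^2$.

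\section{Effect of a Single Subcarrier}
\label{s:cavity}
\subsection{A Regularized Model}
Given $\kappa$, call a real channel $p(r|u)$ with $r\in[-1,1]$ \emph{smooth} if the following conditions hold.
\begin{itemize}
\item The density is positive and infinitely differentiable.
\item It is constant in $u$ for large positive $u$ and for large negative $u$.
\item $\partial_u^2\log p\le1/\kappa$ and $p(-r|-u)=p(r|u)$.
\item $\E[u\,\mathrm{sgn}(r)]>0$ for every centered Gaussian $u$ of positive variance.
\end{itemize}

\begin{lem}
\label{l:smooth}
(i) Changing the noiseless antenna signals, as functions of $(X,\sH)$, by at most $\delta T$ in mean square changes $\frac1TI(X_\cA;r|X_{\cA^c},\sH)$ by an amount that tends to zero with $\delta$, uniformly in $T$ and in the input.

(ii) For any $\kappa$, $\delta$ and bound on the received power, some smooth channel can replace the noise and the quantizer while changing this quantity, and $J$, by at most $\delta$.
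\end{lem}

See Appendix-A for the proof. Suppose all powers are at most $\kappa_1$. We clip $H_f$ to $H_f\min(1,\kappa_0/\|H_f\|_F)$, and then pass to a smooth channel with $\kappa=\kappa_1\max(M,\kappa_0^2)$. In \eqref{e:R} we use the clipped law of $H$, the smooth channel, and $\sigma^2=c\sum_js_j$, where $c\le1$ is the mean square of a clipped entry. Lemma \ref{l:saddle} holds with the same proof.

The log-determinant in \eqref{e:R} increases to its unclipped value as $\kappa_0\to\infty$, and $J$ is uniformly continuous in $(v,\sigma^2)$ on bounded sets. So the regularized formula converges to \eqref{e:R} at each $s$. It also exceeds \eqref{e:R} by at most $o(1)$ uniformly on bounded sets, as one sees by inserting $v=\min(v^*,c\sum_js_j)$. It therefore suffices to work with the regularized model, and we do so from now on.

\subsection{A Cavity Formula}
Generate each real output as $\mathsf g(u,\zeta)$, the $\Phi(\zeta)$-quantile of $p(\cdot|u)$, with independent $\zeta\sim\mathcal N(0,1)$. Put
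\[
W(a,u,\zeta)=\log\frac{p(\mathsf g(u,\zeta)\,|\,u)}{p(\mathsf g(u,\zeta)\,|\,a)} .
\]
All derivatives of $W$ are bounded, $\partial_a^2W\ge-1/\kappa$, and $W$ is unchanged when all three arguments change sign. Let $\cW$ be the sum of $W$ over the $2nT$ real coordinates of a block.

A \emph{configuration} assigns to each subcarrier an $n\times n$ matrix $0\preceq\Sigma_f\preceq\kappa I$ and a random pair $(m_f,u_f)=L_f\omega_f$ in $\mathbb C^{2n}$, with $\|L_f\|\le\kappa'$. The vectors $\omega_f$ are independent. Each consists of a fixed number of independent $\CN(0,1)$ entries and uniform phases. Let $m,u$ be the corresponding time signals and $\Sigma$ the block circulant matrix with symbol $\Sigma_f$. With $\xi\sim\CN(0,I)$, define
\begin{equation}
\Lambda=-\log\E_\xi\, e^{-\cW(m+\Sigma^{1/2}\xi,\,u,\,\zeta)},\qquad \cI=\E\Lambda .
\end{equation}
So $\Lambda$ is the log-likelihood ratio between the true output law and the law predicted by the model $u\sim\CN(m,\Sigma)$.

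The configuration is \emph{matched} if it is Gaussian and each $u_f-m_f\sim\CN(0,\Sigma_f)$ is independent of $m_f$. In that case $\cI=I(u;r|m)$. A subcarrier is \emph{off} if $\Sigma_f=0$ and $L_f=0$.

\begin{prop}
\label{p:cavity}
Let $\cI_0$ be the value of $\cI$ with subcarrier $f$ off. There are a Hermitian form
\[
q(a,b)=a^H\Gamma_1a-2\,\mathrm{Re}(a^H\Gamma_2b)+b^H\Gamma_3b
\]
and a matrix $\Gamma_4$, depending only on the other subcarriers, with the following property. Put $\Psi=\Sigma_f(I+\Gamma_1\Sigma_f)^{-1}$ and $d=\Gamma_2u_f-\Gamma_1m_f$. Then
\begin{multline}
\cI-\cI_0=\log\det(I+\Gamma_1\Sigma_f)-\tr(\Psi\Gamma_4)\\
+\E\big[q(m_f,u_f)-d^H\Psi d\big]+o(1)
\label{e:cavity}
\end{multline}
as $T\to\infty$, uniformly over $f$ and the configurations. The norms of $q$ and $\Psi$ are bounded independently of $\kappa'$. In the matched case $\Gamma_1=\Gamma_2=\Gamma_4\succeq0$, and
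\begin{multline}
\cI-\cI_0=\log\det(I+\Gamma_1\Sigma_f)\\
+\E\big[u_f^H(\Gamma_3-\Gamma_1)u_f\big]+o(1).
\label{e:matched}
\end{multline}
\end{prop}

\begin{lem}
\label{l:conc}
Suppose each $(\Sigma_f,L_f)$ is a function of the clipped $H_f$ and of an independent binary variable $\iota_f$, and that these functions are equicontinuous. Then $\E\|q-\E q\|\to0$ as $p_{\max}\to0$, uniformly in $f$ and in the laws of the $\iota_f$.
\end{lem}

The proofs are in Appendix-B to Appendix-D.

\section{Gaussian Codebooks}
\label{s:gauss}
\subsection{Whitening the Subcarriers}
Let the $x_{jf}\sim\CN(0,s_{jf})$ be independent, with $s_{jf}\le\kappa_1$. A \emph{physical} subcarrier is configured as follows. The vector $u_f$ is the noiseless signal at the quantized antennas. The vector $m_f$ is its conditional mean given $x_{\cA^c,f}$ and the high-resolution outputs on that subcarrier. The matrix $\Sigma_f$ is \eqref{e:Sigma} evaluated at $H_f$ and $s_f$. When all subcarriers are physical, the chain rule gives
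\begin{equation}
\tfrac1TI(X_\cA;r\,|\,X_{\cA^c},\sH)=\avg I_h(s_f)+\tfrac1T\E\,\cI .
\label{e:chain}
\end{equation}
Averaged over the fading, $u_f$ has covariance $\sigma_f^2I$, where $\sigma_f^2=c\sum_js_{jf}$.

A \emph{white} subcarrier is the matched one with $u_f\sim\CN(0,\sigma_f^2I)$ and $\Sigma_f=v_fI$, for a chosen $v_f\in[0,\sigma_f^2]$. Make each subcarrier white with probability $t$, independently, and physical otherwise. Let $F(t,v)$ be the mean of $\cI/T$.

The law of this system is invariant under permutations and sign changes of the quantized antennas. Hence $\E\Gamma_1=\gamma_fI$ on subcarrier $f$, where $\gamma_f=\gamma_f(t,v)\in[0,C]$ does not depend on $v_f$. By Lemma \ref{l:conc}, we may replace $\Gamma_1$ and $\Gamma_3$ in \eqref{e:matched} by their means. The last term of \eqref{e:matched} is then the same for a white and a physical subcarrier. Writing $\lambda_f$ and $\cG_f$ for $\lambda$ and $\cG$ at powers $s_f$, we obtain
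\begin{equation}
\partial_tF=-n\avg\E\log\frac{1+\gamma_f\lambda_f}{1+\gamma_fv_f}+o(1).
\label{e:dt}
\end{equation}
Likewise, changing only $v_f$ to $v_f'$ changes $TF$ by
\begin{equation}
tn\log\frac{1+\gamma_fv_f'}{1+\gamma_fv_f}+o(1).
\label{e:dv}
\end{equation}
All errors are uniform in $t$, $v$ and $s$.

At $t=1$ each sample of $m$ has variance $\bar\sigma^2-\bar v$, where $\bar\sigma^2=\avg\sigma_f^2$, and each sample of $u-m$ has variance $\bar v$. The channel is memoryless, so $F(1,v)\le nJ(\bar v;\bar\sigma^2)$. Equality holds when $v_f$ is constant. Integrating \eqref{e:dt} gives
\begin{equation}
F(t,v)\le nJ(\bar v;\bar\sigma^2)+(1-t)\,n\avg\cG_f(v_f)+o(1).
\label{e:upper}
\end{equation}

\subsection{Optimality of Flat Spectra}
\begin{prop}
\label{p:flat}
Uniformly over such Gaussian inputs,
\[
\tfrac1TI(X_\cA;r\,|\,X_{\cA^c},\sH)\le\sR_\cA(\bar s)+o(1).
\]
\end{prop}

\begin{proof}
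The case $\bar s_\cA=0$ is trivial. Otherwise take $v^*,w^*,\mu$ from Lemma \ref{l:saddle} at $\bar s$. Let $w_f\ge0$ maximize $\E\log(w+\lambda_f)-\mu w$, and set $v_f=1/\mu-w_f$. Then $\E(w_f+\lambda_f)^{-1}\le\mu$, with equality if $w_f>0$. This implies $0\le v_f\le\E\lambda_f\le\sigma_f^2$. For every $w>0$, Jensen's inequality gives
\[
\E\log\frac{w+\lambda_f}{w_f+\lambda_f}\le\log\big(1+(w-w_f)\mu\big)=\log\big(\mu(w+v_f)\big).
\]
Therefore $\cG_f(v_f)\le\E\log(w_f+\lambda_f)+\log\mu$.

Concavity of $J$ gives $J(\bar v)\le J(v^*)+\mu(w^*-\bar w)$. By \eqref{e:chain} and \eqref{e:upper}, the rate is at most
\[
\avg\mathcal L(w_f,s_f)-n\mu(\bar w-w^*)+n\log\mu+nJ(v^*)+o(1).
\]
Since $\mathcal L$ is jointly concave and $\partial_w\mathcal L(w^*,\bar s)=n\mu$, the first two terms sum to at most $\mathcal L(w^*,\bar s)$. What remains is $\sR_\cA(\bar s)+o(1)$.
\end{proof}

\subsection{Tightness for Flat Spectra}
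We now prove Proposition \ref{p:main}(a). Let $s_f=s$ with $s_\cA\ne0$, and define
\[
Z(t,v)=nJ(\bar v)+(1-t)\,n\avg\cG(v_f)-F(t,v).
\]
By \eqref{e:upper}, $Z\ge-o(1)$ for all profiles $v$. For the constant profile $v^*$ we have $Z(1,v^*)=0$. By \eqref{e:R2} and \eqref{e:chain}, it suffices to show that $Z(0,v^*)\to0$.

We first bound the Hessian of $TF$ in $v$. Fix the fading and the set of white subcarriers, and split $m$ into its physical part $m'$ and its white part $m''$. Then
\[
\cI=I(u;r|m')-I(u;m''|m')+I(u;m''|r,m').
\]
The first term does not depend on $v$. The second is $n\sum\log(\sigma^2/v_f)$, summed over white subcarriers. In the third, $m''$ is a Gaussian observation of $u$ with precisions $1/v_f-1/\sigma^2$.

For a real Gaussian observation, the second derivative of mutual information along a change $\Delta$ of the precision matrix is $-\frac12\E\tr(\mathcal K\Delta\mathcal K\Delta)$, where $\mathcal K$ is the posterior covariance \cite{payaro}. Here $\|\mathcal K\|\le C$ by the Brascamp--Lieb inequality recalled in Appendix-B. So the Hessian of $TF$ has norm at most $C$ when all $v_f$ are near $v^*$.

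Put $\mu_f=\gamma_f/(1+\gamma_fv^*)$, with $\gamma_f=\gamma_f(t,v^*)$. The Hessian bound lets us add the single-coordinate increments \eqref{e:dv}. For small $\delta_f$,
\[
F(t,v^*+\delta)\ge F(t,v^*)+tn\avg\mu_f\delta_f-C\avg\delta_f^2-o(1).
\]
Since $J'(v^*)=-\cG'(v^*)=\mu$, it follows that
\[
-o(1)\le Z(t,v^*)+tn\avg(\mu-\mu_f)\delta_f+C\avg\delta_f^2 .
\]
Choose $\delta_f$ to be a small constant multiple of $t(\mu_f-\mu)$. This yields
\begin{equation}
t^2\avg(\mu_f-\mu)^2\le CZ(t,v^*)+o(1).
\label{e:glaeser}
\end{equation}

Now $\theta\mapsto\E\log(1-\theta+\theta\lambda/v^*)$ has its maximum $\cG(v^*)$ at the interior point $\theta=v^*\mu$. The points $v^*\mu_f$ stay bounded away from $1$. By \eqref{e:dt} and \eqref{e:glaeser}, for any fixed $t_0>0$ and $t\ge t_0$,
\begin{align*}
-\partial_tZ(t,v^*)&\le C\avg(\mu_f-\mu)^2+o(1)\\
&\le Ct^{-2}Z(t,v^*)+o(1).
\end{align*}
Gronwall's inequality, started at $t=1$, gives $Z(t_0,v^*)\to0$. Finally $|\partial_tZ|\le C$ on $[0,t_0]$, and $t_0$ is arbitrary. \hfill$\square$

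\section{Extension to Arbitrary Codebooks}
\label{s:converse}
We now prove Proposition \ref{p:main}(b). The BS will be told a sparse sample of the symbol energies, and the output will be compared with that of a Gaussian input built from this sample.

Set to zero every symbol with $|x_{jf}|^2>\kappa_1$. This removes at most $\beta/\kappa_1$ of each user's power. Then round the remaining magnitudes down to a fine finite grid. By Lemma \ref{l:smooth}, both steps cost arbitrarily little. We then regularize as in Section \ref{s:cavity}. Let $e_f\in[0,\kappa_1]^M$ be the vector of energies $|x_{jf}|^2$.

\subsection{Dependence on One Subcarrier}
For a fixed input $x$ and a spectrum $s$ bounded by $\kappa_1$, consider two output laws. One is produced by $x$. The other is produced when the symbols of the users in $\cA$ are replaced by independent $\CN(0,s_{jf})$ variables. Let $D(e;s)$ be the relative entropy of the first with respect to the second, averaged over $\sH$. Because of the phases $\Theta_f$, it depends on $x$ only through $e$.

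By the chain rule, $D$ has two parts. The part from the high-resolution antennas is affine in $e$, with bounded slopes. The other part is the mean of $\cI$ for a configuration in which $\Sigma_f$ is physical, and $(m_f,u_f)$ is the physical linear function of $\Theta_fx_f$ and the noise.

Formula \eqref{e:cavity} involves $x_f$ only through the covariance $\diag(e_f)$ of $\Theta_fx_f$, and does so affinely. Hence
\begin{equation}
D(e;s)=a_f+b_f\cdot e_f+o(1),\qquad \|b_f\|\le b,
\label{e:affine}
\end{equation}
where $a_f$ and $b_f$ depend on $s$ and on the other subcarriers. This holds uniformly for $e$ in any fixed bounded range, and $b$ does not depend on that range. For the same reason, the symbols on a subcarrier can be replaced by Gaussian ones of equal variances at cost $o(1)$. Doing this for every $f$ and applying Proposition \ref{p:flat}, we get
\begin{equation}
D(s;s)\le T\,\sR_\cA(\bar s)+o(T).
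\label{e:Dss}
\end{equation}

\subsection{Sampling the Energies}
Let $B_1,\dots,B_k$ be independent random sets of subcarriers, independent of everything else, each containing each $f$ with probability $\delta$. Let $\Omega_l$ consist of $B_1,\dots,B_l$ and the energies on these sets. The sequence $\avg\E\|\E[e_f|\Omega_l]\|^2$ is nondecreasing in $l$ and at most $M\kappa_1^2$. So for some $l<k$, with $s_f=\E[e_f|\Omega_l]$,
\begin{equation}
\avg\E\big\|\E[e_f|\Omega_{l+1}]-s_f\big\|^2\le M\kappa_1^2/k .
\label{e:mart}
\end{equation}
This choice does not depend on $\cA$.

Given the sets, $\Omega_l$ has entropy at most $Ck\delta T$, since the grid is finite. Mutual information is at most the mean relative entropy to any reference law. Therefore
\begin{equation}
I(X_\cA;r\,|\,X_{\cA^c},\sH)\le Ck\delta T+\E D(e;s).
\label{e:dual}
\end{equation}

Define $\hat e_f=\delta^{-1}e_f\mathbf 1\{f\in B_{l+1}\}$. Given $e$, $s$ and the other $\hat e_{f'}$, its mean is $e_f$. Replacing one subcarrier at a time and using \eqref{e:affine} gives
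\[
\E D(e;s)=\E D(\hat e;s)+o(T).
\]

Next replace $\hat e_f$ by $s_f$, again one subcarrier at a time. At step $f$, the slope $b_f$ is a function of $s$ and of the $\hat e_{f'}$ with $f'\ne f$. It is thus determined by $\Omega_{l+1}$, and the event $\{f\in B_{l+1}\}$ is independent of $(b_f,e_f,s_f)$. Up to $o(1)$, the step changes the expectation by
\[
\E[b_f\cdot(s_f-e_f)]=\E\big[b_f\cdot(s_f-\E[e_f|\Omega_{l+1}])\big].
\]
By \eqref{e:mart}, these changes sum to at most $b\kappa_1T\sqrt{M/k}$ in absolute value.

Combining this with \eqref{e:Dss} and \eqref{e:dual},
\begin{multline*}
\tfrac1TI(X_\cA;r\,|\,X_{\cA^c},\sH)\le\E\,\sR_\cA(\bar s)\\
+Ck\delta+b\kappa_1\sqrt{M/k}+o(1).
\end{multline*}
The vector $S=\bar s$ is finitely valued and satisfies $\E S_j\le P_j$. Choose $k$ large, then $\delta$ small, and then $p_{\max}$ small. \hfill$\square$

\section{Conclusion}
\label{s:end}
In rich multipath, the capacity region of the mixed-ADC uplink is \eqref{e:region}. Gaussian codebooks with flat spectra attain it, and each of its faces is computed from the fixed point \eqref{e:fixed}. The number of high-resolution ADCs can therefore be chosen from exact rates.

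Several questions remain. The converse uses a fourth-moment bound, and for correlated subcarriers it uses phase scrambling. We have not shown that either can be removed. We also assume perfect channel knowledge at the BS, a fixed assignment of the ADCs and a common coarse quantizer, and we give no rate of convergence in $p_{\max}$.

\section*{Appendix}
\setcounter{subsection}{0}
\subsection{Proof of Lemma \ref{l:smooth}}
(i) Call the two signals $u$ and $u'$, and use the same noise for both. A quantized real output differs with probability at most $C\E|u_i-u_i'|$. By Fano's and Jensen's inequalities, each quantized output vector has small entropy per sample given the other. The two may thus be exchanged.

On the high-resolution antennas, split the noise into independent parts $z'$ and $z''$ of variances $a$ and $1-a$. Then $u+z$ is the sum of $u-u'+z'$ and $u'+z''$, which are independent given $(X,\sH)$. The first carries at most $KT\log(1+\delta/a)$ nats. The second carries at most $-KT\log(1-a)$ more than $u'+z$. Take $a=\sqrt\delta$, and repeat with $u$ and $u'$ exchanged.

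(ii) Let $\pi_j(u)$ be the probability of the $j$th cell of $Q$ given the real noiseless input $u$. It is log-concave, and $|(\log\pi_j)'(u)|\le C_0(1+|u|)$. Choose a smooth, odd, nondecreasing function $h$ which is the identity on $[-u_1,u_1]$, is eventually constant, and satisfies
\[
|h''|\le\frac1{2C_0\kappa(1+|h|)} .
\]
Such a function exists because $\int^\infty dh/(1+h)$ diverges. Then $(\log\pi_j\circ h)''\le1/(2\kappa)$.

Divide $[-1,1]$ into equal intervals, one for each cell. Let $\chi_j$ be a smooth symmetric partition of unity, with monotone transitions, which equals the indicator of interval $j$ except within $\eta$ of the division points. Put
\[
p(r|u)\propto\prod_j\pi_j(h(u))^{\chi_j(r)} .
\]
As $\eta\to0$, the normalizer tends to a constant, uniformly together with two derivatives. So $p$ is smooth in our sense for small $\eta$.

Represent the output of $Q$ by a uniform point of the corresponding interval. The two channel densities are bounded by a constant depending only on $Q$. Their $L^1$ distance is $O(\eta)$ when $|u|\le u_1$. Replace the real outputs one at a time. Each replacement changes one conditional mutual information, which has the form
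\[
\int\big\{\varphi(\E\, p(r|u))-\E\,\varphi(p(r|u))\big\}\,dr,\qquad\varphi(x)=-x\log x,
\]
averaged over the conditioning variables. The function $\varphi$ is uniformly continuous on bounded sets. So the average change is small when $u_1$ is large and $\eta$ is small. The same argument applies to $J$.

\subsection{Response to One Subcarrier}
We use two standard facts. If a density $e^{-U}$ has $\nabla^2U\succeq I$, then its marginals have the same property, and $\mathrm{Var}\,Y\le\E\|\nabla Y\|^2$ under it \cite{bl}. For a function $Y$ of a standard Gaussian vector of any dimension, $\E|Y-\E Y|^j\le C\E\|\nabla Y\|^j$ for $j=2,4$ \cite{pisier}. We call the latter the Poincar\'e inequality.

Fix a configuration with $f$ off. Let $\mathsf b_\tau$ be a two-sided standard Brownian motion in $\mathbb R^{2nT}$, and consider
\begin{align}
d\xi_\tau&=-\big(\xi_\tau+\tfrac12\Sigma^{1/2}\nabla_1\cW(V_\tau)\big)d\tau+d\mathsf b_\tau,\label{e:sde}\\
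V_\tau&=(m+\Sigma^{1/2}\xi_\tau,\,u,\,\zeta).\nonumber
\end{align}
Here $\nabla_1$ is the gradient in the first argument. The Jacobian of the drift is at most $-\frac12I$. Hence we have \emph{contraction}: if a path satisfies \eqref{e:sde} up to a drift error $\varepsilon_\tau$, its distance from a solution is at most $e^{-\tau/2}$ times the initial distance plus $\int_0^\tau e^{-(\tau-\tau')/2}\|\varepsilon_{\tau'}\|d\tau'$.

We take $\xi_\tau$ to be the stationary solution. Given $(m,u,\zeta)$, its law is the Gibbs measure proportional to $e^{-\|\xi\|^2-\cW}$. Write each uniform phase as $e^{2\pi i\Phi(g)}$. All the randomness is then one standard Gaussian element $\mathcal X$, with the Cameron--Martin norm on $\mathsf b$. By contraction, $V_\tau$ is a $C$-Lipschitz function of $\mathcal X$.

The system is invariant in law under cyclic time shifts and under multiplication by $i$. The second symmetry shows that $\xi_\tau$ and $\nabla\cW(V_\tau)$ have mean zero.

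Let $\mathsf e_f(t)=T^{-1/2}e^{2\pi ift/T}$. For $\alpha=(a,b)\in\mathbb C^{2n}$ in a bounded set, put $\tilde\alpha=(a\mathsf e_f,b\mathsf e_f,0)$. The linear response to adding $\tilde\alpha$ from time zero is $\rho_\tau=\tilde\alpha+(\Sigma^{1/2}\eta_\tau,0,0)$, where
\begin{equation}
\dot\eta_\tau=-\eta_\tau-\tfrac12\Sigma^{1/2}\nabla_1\nabla\cW(V_\tau)\rho_\tau,\qquad\eta_0=0 .
\label{e:lin}
\end{equation}
Contraction gives $\|\rho_\tau\|+\|\eta_\tau\|\le C\|\alpha\|$. Below, $C_\tau$ may depend on $\tau$.

\begin{lem}
\label{l:response}
Let $Y_\tau$ be $\rho_\tau$, $\eta_\tau$ or $\nabla^2\cW(V_\tau)\rho_\tau$. Then $\E Y_\tau$ is supported on subcarrier $f$. For every deterministic matrix $\Xi$ with $\|\Xi\|\le C$,
\begin{align}
\E\|\rho_\tau\|_4^4&\le C_\tau/T,\label{e:l4}\\
\E\|\Xi(Y_\tau-\E Y_\tau)\|^2&\le C_\tau\|\Xi\|_F/\sqrt T .\label{e:var}
\end{align}
\end{lem}

\begin{proof}
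The map $\alpha\mapsto\E Y_\tau$ is real linear and commutes with multiplication by $i$, so it is complex linear. It also commutes with time shifts, which multiply $\tilde\alpha$ by a phase. Thus $\E Y_\tau$ is supported on $f$. In particular $\|\E\rho_\tau\|_4^4\le C/T$.

Differentiate \eqref{e:lin} along a unit direction of $\mathcal X$. The resulting source term has coordinates at most $C|\delta V_{\tau'}(k)|\,|\rho_{\tau'}(k)|$. Here $k$ runs over the $2nT$ real positions, $|\cdot(k)|$ is the norm of the three components at position $k$, and $\|\delta V_{\tau'}\|\le C$. Variation of constants shows that, for each vector $\ell$,
\[
\|\nabla_{\mathcal X}(\ell\cdot Y_\tau)\|^2\le C_\tau\int\sum_k|(U_{\tau'}^T\ell)(k)|^2|\rho_{\tau'}(k)|^2\,\nu(d\tau').
\]
The random matrices $U_{\tau'}$ have norm at most $C$ and do not depend on $\ell$. The measure $\nu$ is Lebesgue measure on $[0,\tau]$, with an extra unit mass at $\tau$ for the third choice of $Y_\tau$.

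Take $Y_\tau=\rho_\tau$ and let $\ell$ run over the coordinate vectors. The matrix of squared entries of $U_{\tau'}$ has bounded row and column sums, and hence bounded norm. The Poincar\'e inequality with $j=4$ gives
\[
\E\|\rho_\tau\|_4^4\le C/T+C_\tau\int_0^\tau\E\|\rho_{\tau'}\|_4^4\,d\tau' .
\]
Gronwall's inequality proves \eqref{e:l4}.

For \eqref{e:var}, let $\ell$ run over the rows of $\Xi$ and use $j=2$. The columns of $\Xi U_{\tau'}$ have norms at most $C$, and their squared norms sum to at most $C\|\Xi\|_F^2$. By the Cauchy--Schwarz inequality, the sum over $\ell$ and $k$ is at most $C\|\Xi\|_F\|\rho_{\tau'}\|_4^2$. Now apply \eqref{e:l4}.
\end{proof}

\subsection{Proof of Proposition \ref{p:cavity}}
With $f$ off, let $\psi(\alpha)$ be the change in $\Lambda$ when $(m,u,\zeta)$ is shifted by $\tilde\alpha$. Switching $f$ on gives exactly
\begin{equation}
\cI-\cI_0=-\E\log\E_\xi\, e^{-\psi(m_f+\Sigma_f^{1/2}\xi,\,u_f)},
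\label{e:exact}
\end{equation}
where $\xi\sim\CN(0,I_n)$ and $(m_f,u_f)$ is independent of $\psi$. Define $q(\alpha)=\frac12\E\nabla^2\psi(0)[\alpha,\alpha]$. It is invariant under multiplication by $i$, so it is Hermitian.

\emph{Bounds.} The Hessian of $\psi$ is a Gibbs average of $\nabla^2\cW$ minus a Gibbs covariance of $\nabla\cW$. By \cite{bl}, its norm is at most a constant depending only on $\kappa$ and the smooth channel. Applying the marginal property with $\Sigma_f=\kappa I$ gives $\nabla_a^2\psi\succeq-I/\kappa$. Hence $\Gamma_1\succeq-I/(2\kappa)$ and $\|\Psi\|\le2\kappa$. Also $\nabla\psi(0)$ is a centered $C$-Lipschitz function of $\mathcal X$, so it has a bounded fourth moment.

\emph{Quadratic approximation.} Run \eqref{e:sde} from $\xi_0$, with the shift $\tilde\alpha$ added from time zero. By Taylor's theorem, $\xi_\tau+\eta_\tau$ satisfies this shifted equation up to a drift error of norm $C\|\rho_\tau\|_4^2$. By contraction, the solution is also within $C\|\alpha\|e^{-\tau/2}$ of the stationary solution of the shifted equation.

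The derivative $\nabla\psi(\alpha)\cdot\alpha'$ is the shifted Gibbs average of $\nabla\cW\cdot\tilde\alpha'$. Let $\E_{\mathsf b}$ average over the Brownian motion only. For $\|\alpha'\|\le1$ we obtain
\begin{multline}
(\nabla\psi(\alpha)-\nabla\psi(0))\cdot\alpha'=\E_{\mathsf b}\big[\tilde\alpha'\cdot\nabla^2\cW(V_\tau)\rho_\tau\big]\\
+O\Big(\|\alpha\|e^{-\tau/2}+\E_{\mathsf b}\Big[\|\rho_\tau\|_4^2+\int_0^\tau\|\rho_{\tau'}\|_4^2\,d\tau'\Big]\Big).
\label{e:resp}
\end{multline}
Let $q_\tau(\alpha,\alpha')$ be the mean of the first term on the right. Letting $\alpha\to0$ shows that
\begin{equation}
\|q_\tau-\E\nabla^2\psi(0)\|\le Ce^{-\tau/2}.
\label{e:qtau}
\end{equation}

In \eqref{e:resp}, apply \eqref{e:var} with rank-one $\Xi$ to the first term and \eqref{e:l4} to the remainder. Let $T\to\infty$ and then $\tau\to\infty$, and integrate along the segment from $0$ to $\alpha$. With $\psi_2(\alpha)=\nabla\psi(0)\cdot\alpha+q(\alpha)$, this gives
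\begin{equation}
\E|\psi(\alpha)-\psi_2(\alpha)|\to0,
\label{e:quad}
\end{equation}
uniformly over configurations and bounded sets of $\alpha$. Moreover $|\psi-\psi_2|\le C\|\alpha\|^2$ everywhere.

\emph{Integration.} Replacing $\psi$ by $\psi_2$ changes the logarithm in \eqref{e:exact} by at most the sum of the averages of $|\psi-\psi_2|$ under the two associated Gibbs measures on $\mathbb C^n$. Both have potentials with Hessian between $I$ and $CI$. So their densities are at most $Ce^{-\|\xi-\xi^\circ\|^2/2}$, where $\|\xi^\circ\|\le C\varrho$ and
\[
\varrho=1+\|\nabla\psi(0)\|+\|m_f\|+\|u_f\| .
\]
The change is always at most $C\varrho^2$, and $\E\varrho^4\le C$. On each event $\{\varrho\le\varrho_0\}$ its mean tends to zero, by \eqref{e:quad} and dominated convergence. So the replacement costs $o(1)$.

Write $\nabla_a\psi(0)\cdot a=-2\,\mathrm{Re}(h^Ha)$ and $\Gamma_4=\E hh^H$. For $\psi_2$, the Gaussian integral in \eqref{e:exact} evaluates to
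\[
\psi_2(m_f,u_f)+\log\det(I+\Gamma_1\Sigma_f)-(h+d)^H\Psi(h+d).
\]
Since $(m_f,u_f)$ is centered and independent of $\psi$, taking the mean gives \eqref{e:cavity}.

\emph{The matched case.} Here $-\psi(a,0)$ is the log-likelihood ratio for a shift of the true law of $r$ given $m$. The two expressions for its Fisher information give $\Gamma_1=\Gamma_4$. Also $\E\psi(a,b)-\E\psi(b,b)$ is the relative entropy between the laws shifted by $b$ and by $a$. It is minimized at $a=b$, so $\nabla_a\E\psi(b,b)=0$ for all $b$. Differentiating at $b=0$ gives $\Gamma_2=\Gamma_1$.

Then $d=\Gamma_1(u_f-m_f)$, and
\begin{gather*}
\tr(\Psi\Gamma_1)+\E\, d^H\Psi d=\tr(\Gamma_1\Sigma_f),\\
\E\, q(m_f,u_f)=\tr(\Gamma_1\Sigma_f)+\E[u_f^H(\Gamma_3-\Gamma_1)u_f].
\end{gather*}
This proves \eqref{e:matched}.

\subsection{Proof of Lemma \ref{l:conc}}
Take two configurations with $f$ off, mark the second by primes, and drive both by the same $\mathcal X$. Put
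\[
\delta=\avg_{f'}\big(\|\Sigma_{f'}^{1/2}-\Sigma_{f'}'^{1/2}\|_F^2+\|L_{f'}-L_{f'}'\|_F^2\big)\le C,
\]
and $\Xi=\Sigma^{1/2}-\Sigma'^{1/2}$. Then $\|\Xi\|_F^2\le C\delta T$.

The vectors $\xi'_\tau$ and $\nabla_1\cW(V'_\tau)$ are centered Lipschitz functions of $\mathcal X$. By the Poincar\'e inequality, their images under $\Xi$ have mean square at most $C\delta T$. The difference between $(m,u)$ and $(m',u')$ obeys the same bound. Contraction gives $\E\|V_\tau-V'_\tau\|^2\le C\delta T$.

The function $\nabla^2W$ is bounded and Lipschitz. So the Cauchy--Schwarz inequality and \eqref{e:l4} yield
\[
\E\big\|(\nabla^2\cW(V_\tau)-\nabla^2\cW(V'_\tau))\rho'_\tau\big\|^2\le C_\tau\sqrt\delta .
\]
The matrix $\Xi$ vanishes on subcarrier $f$. By Lemma \ref{l:response}, $\Xi\eta'_\tau$ and $\Xi\nabla_1\nabla\cW(V'_\tau)\rho'_\tau$ therefore also have mean square at most $C_\tau\sqrt\delta$. Thus $\eta'$ satisfies the unprimed equation \eqref{e:lin} up to an error of that mean square. Contraction and \eqref{e:qtau} give, for every $\tau$,
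\begin{equation}
\|q-q'\|\le Ce^{-\tau/2}+C_\tau\delta^{1/4}.
\label{e:modulus}
\end{equation}

Equip the pairs $(G,\iota)$ with the metric
\[
\sqrt{p_{\max}}\,\Big(\sum_\ell\|G_\ell-G_\ell'\|_F^2\Big)^{1/2}+\avg_{f'}|\iota_{f'}-\iota'_{f'}| .
\]
By Parseval's identity, its first term bounds the root mean square distance between the frequency responses. Clipping does not increase this distance. By equicontinuity and \eqref{e:modulus}, $q$ is uniformly continuous in this metric, with a modulus independent of $T$.

The distance to any fixed set has variance at most $C(p_{\max}+1/T)$, by the Poincar\'e and Efron--Stein inequalities. So a set of probability at least $1/2$ is within distance $o(1)$ of a random point, with probability tending to one. Apply this to the sets on which a real coordinate of $q$ is at most, or at least, its median. Since $q$ is bounded, the lemma follows.

\begin{thebibliography}{99}
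\bibitem{lz1} N. Liang and W. Zhang, ``Mixed-ADC massive MIMO,'' \emph{IEEE J. Sel. Areas Commun.}, 2016; arXiv:1504.03516.
\bibitem{lz2} N. Liang and W. Zhang, ``Mixed-ADC massive MIMO uplink in frequency-selective channels,'' arXiv:1601.02082.
\bibitem{mollen} C. Moll\'en, J. Choi, E. G. Larsson, and R. W. Heath, ``Uplink performance of wideband massive MIMO with one-bit ADCs,'' arXiv:1602.07364.
\bibitem{dutta} S. Dutta, A. Khalili, E. Erkip, and S. Rangan, ``Capacity bounds for communication systems with quantization and spectral constraints,'' arXiv:2001.03870.
\bibitem{khalili} A. Khalili, E. Erkip, and S. Rangan, ``Quantized MIMO: Channel capacity and spectrospatial power distribution,'' arXiv:2202.02934.
\bibitem{mo} J. Mo and R. W. Heath, ``Capacity analysis of one-bit quantized MIMO systems with transmitter channel state information,'' arXiv:1410.7353.
\bibitem{yang} S. Yang and R. Combes, ``Asymptotic capacity of 1-bit MIMO fading channels,'' arXiv:2407.16242.
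\bibitem{barbier} J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborov\'a, ``Optimal errors and phase transitions in high-dimensional generalized linear models,'' \emph{Proc. Natl. Acad. Sci.}, 2019.
\bibitem{kabashima} Y. Kabashima, ``Inference from correlated patterns: A unified theory for perceptron learning and linear vector channels,'' \emph{J. Phys. Conf. Ser.}, 2008.
\bibitem{wang} H. Wang, C.-K. Wen, and S. Jin, ``Bayesian optimal data detector for mmWave OFDM system with low-resolution ADC,'' arXiv:1704.03591.
\bibitem{he} H. He, C.-K. Wen, and S. Jin, ``Bayesian optimal data detector for hybrid mmWave MIMO-OFDM systems with low-resolution ADCs,'' arXiv:1803.09190.
\bibitem{gerbelot} C. Gerbelot, A. Abbara, and F. Krzakala, ``Asymptotic errors for teacher-student convex generalized linear models (or: How to prove Kabashima's replica formula),'' \emph{IEEE Trans. Inf. Theory}, 2023.
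\bibitem{openai} OpenAI, ``The spherical perceptron with bi-orthogonally invariant disorder,'' preprint, github.com/openai/math, Sept. 2026.
\bibitem{guerra} F. Guerra, ``Broken replica symmetry bounds in the mean field spin glass model,'' \emph{Commun. Math. Phys.}, 2003.
\bibitem{talagrand} M. Talagrand, \emph{Mean Field Models for Spin Glasses}. Springer, 2011.
\bibitem{helffer} B. Helffer and J. Sj\"ostrand, ``On the correlation for Kac-like models in the convex case,'' \emph{J. Stat. Phys.}, 1994.
\bibitem{chatterjee} S. Chatterjee, ``A generalization of the Lindeberg principle,'' \emph{Ann. Probab.}, 2006.
\bibitem{montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, 2008.
\bibitem{elgamal} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{guo} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, 2005.
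\bibitem{payaro} M. Payar\'o and D. P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, 2009.
\bibitem{bl} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,'' \emph{J. Funct. Anal.}, 1976.
\bibitem{pisier} G. Pisier, ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\end{thebibliography}
\end{document}
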